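\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}

\title[Rigidity of K\"ahler Zoll metrics]{Rigidity of K\"ahler Zoll metrics on $\CP^n$ under a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a K\"ahler metric on $\CP^n$, $n\geq2$, whose geodesics are all closed and have the same length.
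We prove that $g$ is a Fubini--Study metric provided that its holomorphic sectional curvature is nowhere less than half of its mean value.
In particular, the conjectured uniqueness of the Zoll metric of $\CP^n$ holds among K\"ahler metrics with $\frac12$-pinched holomorphic sectional curvature.

The proof rests on an upper bound for the integral of the orthogonal Ricci curvature along a closed geodesic of Morse index one in a K\"ahler manifold. Both the bound and its curvature hypothesis are sharp.
\end{abstract}
\maketitle

\section{Introduction}

A metric $g$ on a closed connected manifold $M$ is called \textit{Zoll} when its unit speed geodesics are periodic and have the same least period. We do not ask the geodesics to be simple.
The basic examples are the compact rank-one symmetric spaces.
Spheres carry many others, starting with the surfaces of revolution of O. Zoll \cite{Zoll}, and V. Guillemin \cite{Gui} showed that on $\Sph^2$ they come in infinite-dimensional families through the round metric.
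On $\RP^n$, by work of L. Green \cite{Gre} and M. Berger (see Appendix D of \cite{Bes}), a Zoll metric has constant curvature.

The remaining projective spaces are expected to behave like $\RP^n$; see \cite{Bes} and the introduction of \cite{Kiy1}.
For the complex ones the problem reads as follows.

\begin{question}\label{question}
Is every Zoll metric on $\CP^n$, $n\geq2$, isometric to a multiple of the Fubini--Study metric $\overline g$?
\end{question}

The infinitesimal version was treated by K. Kiyohara \cite{Kiy1} and C. Tsukamoto \cite{TsuC}. Kiyohara \cite{Kiy2} later gave a positive answer for metrics sufficiently close to $\overline g$.
Away from $\overline g$, positive answers are known under additional assumptions.
If the geodesics have length $\pi$ and the sectional curvature is at most $4$, the maximum for the model, then one can apply the rank rigidity theorem of K. Shankar, R. Spatzier, and B. Wilking \cite{SSW}.
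C. Li and K. Song \cite{LS} dealt with metrics whose Grauert tube is entire.
A recent preprint \cite{OAI} proves the Blaschke conjecture, which covers the metrics whose injectivity radius equals their diameter. Zoll metrics on $\CP^n$ are not known to have this property, and on $\Sph^2$ they do not have it in general.

In this work we study Question \ref{question} for K\"ahler metrics.
We regard the holomorphic sectional curvature $H$ as a function on the unit tangent bundle $SM$, and we write $\overline H$ for its mean value with respect to the Liouville measure.

\begin{thm}\label{Thm A}
Let $g$ be a Zoll metric on $\CP^n$, $n\geq2$, which is K\"ahler for some complex structure.
If
$$H\geq\tfrac12\overline H$$
everywhere, then $g$ is holomorphically isometric to a constant multiple of $\overline g$.
\end{thm}

No upper bound on the curvature is assumed, and neither is closeness to $\overline g$.
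Since $\overline H\leq\max H$, we obtain in particular a pinching theorem.

\begin{cor}
For $n\geq2$, a K\"ahler Zoll metric on $\CP^n$ with $\frac12\leq H\leq1$ has constant holomorphic sectional curvature.
\end{cor}

Both statements fail for $n=1$, because there are non-round Zoll surfaces with almost constant curvature.
We stress that Theorem \ref{Thm A} answers only part of Question \ref{question}. We do not treat non-K\"ahler metrics, and we do not know how to remove the curvature hypothesis in the K\"ahler case.

The scheme of the proof is that of the Berger--Green inequality \cite{Gre}: one bounds a curvature integral along each geodesic by means of the index form, and then averages over $SM$. See \cite{XY} for K\"ahler results of this kind in terms of the conjugate radius.
The quantity that we average is the \textit{orthogonal Ricci curvature}
$$\Ric^\perp(v):=\Ric(v,v)-H(v),\qquad v\in SM,$$
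studied by L. Ni and F. Zheng \cite{NZ}.
The classical argument needs a nonnegative index form, whereas the closed geodesics of a Zoll metric on $\CP^n$ have index one.
The next result deals with this unstable direction, and it does not involve the Zoll condition.

\begin{thm}\label{Thm B}
Let $\gamma$ be a unit speed closed geodesic of length $\ell$ and Morse index at most one in a K\"ahler manifold of complex dimension $n\geq2$.
If $H(\gamma')\geq2\pi^2/\ell^2$ along $\gamma$, then
\begin{equation}\label{eq main}
\int_0^\ell\Ric^\perp(\gamma')\,dt\leq\frac{2(n-1)\pi^2}{\ell}.
\end{equation}
If equality holds, then $J\gamma'(t)$ is an eigenvector of the Jacobi operator $R(\cdot,\gamma'(t))\gamma'(t)$ at every $t$ with $H(\gamma'(t))>2\pi^2/\ell^2$.
\end{thm}

The prime geodesics of $\overline g$ have $H=4\pi^2/\ell^2$ and give equality in \eqref{eq main}.
The constant $2$ in the hypothesis cannot be lowered in any dimension (Example \ref{exa sharp}), and it is the source of the factor $\frac12$ in Theorem \ref{Thm A}.

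Let us describe the idea behind Theorem \ref{Thm B}.
It has been known since Y. Tsukamoto \cite{TsuY} that the parallel field $J\gamma'$ shortens $\gamma$ when $H>0$.
If the curvature did not couple $J\gamma'$ to the other normal directions, the index form would be nonnegative on those directions and \eqref{eq main} would follow easily.
In general the coupling produces an error term, which can have either sign and whose size we do not control.
We use four test fields for each complex normal direction, chosen so that the sum of their errors is nonnegative for every coupling.

\medskip

Notation and some known facts are collected in Section \ref{section preliminaries}.
Theorem \ref{Thm B} is proved in Section \ref{section index one}, and Theorem \ref{Thm A} in Section \ref{section Zoll}.
The Appendix, Section \ref{section appendix}, contains a proof of the volume formula that we use and of an inequality for Fourier series.

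\section{Preliminaries and notations}\label{section preliminaries}

Here we fix our conventions and recall what we need about K\"ahler and Zoll metrics.

\medskip

Throughout, $(M,g,J)$ is a smooth connected K\"ahler manifold of complex dimension $n\geq2$, and $g$ is also written $\inner{\cdot}{\cdot}$.
The metric $\overline g$ is normalized by $H\equiv4$. Its prime geodesics have length $\pi$, its volume is $\pi^n/n!$, and its scalar curvature is $4n(n+1)$.

For $v\in SM$ let $R_v:=R(\cdot,v)v$ be the Jacobi operator, with the sign for which $H(v)=\inner{R_vJv}{Jv}$.
Let $N_v$ be the orthogonal complement of $\operatorname{span}\{v,Jv\}$, so that $\Ric^\perp(v)$ is the trace of the form $\inner{R_v\,\cdot}{\cdot}$ on $N_v$.
We define $b(v)\in N_v$ by
$$R_vJv=H(v)Jv+b(v).$$
Thus $b(v)=0$ exactly when $Jv$ is an eigenvector of $R_v$.
The vector $b(v)$ also measures how $H$ varies on the sphere $S_xM$, whose tangent space at $v$ is $\R Jv\oplus N_v$.

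\begin{lem}\label{lem dH}
The restriction of $H$ to $S_xM$ satisfies $dH_v(Jv)=0$, and $dH_v(w)=4\inner{b(v)}{Jw}$ for all $w\in N_v$.
\end{lem}
\begin{proof}
The first identity holds because $H(v)$ depends only on the complex line of $v$.
Write $R(v_1,v_2,v_3,v_4)=\inner{R(v_1,v_2)v_3}{v_4}$. Then $dH_v(w)$ equals
$$R(Jw,v,v,Jv)+R(Jv,w,v,Jv)+R(Jv,v,w,Jv)+R(Jv,v,v,Jw).$$
The first and last terms are $\inner{R_vJv}{Jw}$.
Applying $J$ to the first two entries of the second term, and to the last two entries of the third, shows that these have the same value.
\end{proof}

\begin{lem}\label{lem means}
Let $g$ be a metric on $\CP^n$ of volume $\pi^n/n!$ which is K\"ahler for some complex structure.
Then $\overline H=4$, and the mean value of $\Ric^\perp$ on the unit tangent bundle is $2(n-1)$.
\end{lem}
\begin{proof}
A K\"ahler manifold diffeomorphic to $\CP^n$ is biholomorphic to it, by F. Hirzebruch and K. Kodaira \cite{HK} and S.-T. Yau \cite{Yau}.
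We may therefore assume that the complex structure is the standard one.
The K\"ahler class of $g$ is a positive multiple of that of $\overline g$, and the multiple is $1$ because the volumes agree.
The total scalar curvature depends only on the K\"ahler class, so the mean value of $\Scal$ is $4n(n+1)$.

On each sphere $S_xM$, the mean value of $\Ric(v,v)$ is $\Scal(x)/(2n)$, and that of $H$ is $\Scal(x)/(n(n+1))$ by Berger's formula \cite{Ber}.
Hence the means over $SM$ are $2(n+1)$ and $4$, and their difference is $2(n-1)$.
\end{proof}

The index form of a unit speed closed geodesic $\gamma:\R/\ell\Z\to M$ is
$$I(V):=\int_0^\ell\big(|V'|^2-\inner{R_{\gamma'}V}{V}\big)\,dt,$$
where $V$ is an $\ell$-periodic field along $\gamma$.
The \textit{Morse index} of $\gamma$ is the largest dimension of a space of such fields on which $I$ is negative definite.

The Zoll condition enters through the following lemma, which is not new. Its origin and a proof are given in Section \ref{subsection volume}.

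\begin{lem}\label{lem Zoll}
Let $g$ be a Zoll metric on $\CP^n$, $n\geq2$, whose prime geodesics have length $\pi$.
Then these geodesics have Morse index one, and $\vol(\CP^n,g)=\pi^n/n!$.
\end{lem}

\section{Closed geodesics of index one}\label{section index one}

This section is devoted to Theorem \ref{Thm B}.

\medskip

The statement is invariant under scaling, so we take $\ell=\pi$.
We write $H$, $b$, $R$, and $N$ for $H(\gamma')$, $b(\gamma')$, $R_{\gamma'}$, and $N_{\gamma'}$. The hypothesis becomes $H\geq2$.
Unless stated otherwise, functions and fields along $\gamma$ are smooth and $\pi$-periodic.

The field $e:=J\gamma'$ is periodic and parallel. Hence $N$ is a parallel, $J$-invariant bundle along $\gamma$.
For a function $f$ and a section $Z$ of $N$ we get
\begin{equation}\label{eq index form}
I(fe+Z)=\int_0^\pi\big(f'^2-Hf^2-2f\inner{b}{Z}\big)\,dt+I(Z).
\end{equation}

Consider the operator $P:=-\frac{d^2}{dt^2}-2$ on $\pi$-periodic functions.
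Its eigenvalues are $4k^2-2$, $k\in\Z$, so it is invertible. For a real function $u$ we set
\begin{equation}\label{eq def B}
B(u):=\int_0^\pi u\,P^{-1}u\,dt.
\end{equation}
The form $B$ is negative on the constants and positive on the functions of mean zero.
It gives the error term mentioned in the introduction.

\begin{lem}\label{lem Schur}
Every section $Z$ of $N$ satisfies
$$I(Z)\geq B(\inner{b}{Z}).$$
If equality holds, then $\inner{b}{Z}=0$ on the set $\{H>2\}$.
\end{lem}
\begin{proof}
We may assume that $Z$ is not identically zero.
Put $f:=P^{-1}\inner{b}{Z}$ and $D:=I(Z)-B(\inner{b}{Z})$.
For $\alpha,\beta\in\R$ consider the field
$$V_{\alpha,\beta}:=(\alpha+\beta f)e+\beta Z.$$
Write $h=\alpha+\beta f$. Since $\inner{b}{Z}=Pf$, formula \eqref{eq index form} gives
$$I(V_{\alpha,\beta})=\int_0^\pi\big(h\,Ph-2\beta h\,Pf\big)\,dt+\beta^2I(Z)-\int_0^\pi(H-2)h^2\,dt.$$
The first integral equals
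$$\int_0^\pi(h-\beta f)\,P(h-\beta f)\,dt-\beta^2\int_0^\pi f\,Pf\,dt=-2\pi\alpha^2-\beta^2B(\inner{b}{Z}).$$
Therefore
\begin{equation}\label{eq plane}
I(V_{\alpha,\beta})=-2\pi\alpha^2+\beta^2D-\int_0^\pi(H-2)(\alpha+\beta f)^2\,dt.
\end{equation}

The fields $V_{\alpha,\beta}$ form a space of dimension two, and the index is at most one.
So $I(V_{\alpha,\beta})\geq0$ for some $(\alpha,\beta)\neq(0,0)$.
Suppose that $D\leq0$. Then the three terms in \eqref{eq plane} are nonpositive, and for this pair they must all vanish.
Thus $\alpha=0$, $\beta\neq0$, $D=0$, and $f=0$ on $\{H>2\}$.
This proves that $D\geq0$ in every case.
It also shows that, when $D=0$, we have $\inner{b}{Z}=Pf=0$ on the open set $\{H>2\}$.
\end{proof}

We next choose a frame of $N$ adapted both to the holonomy and to $b$.

\begin{lem}\label{lem frame}
There are numbers $\nu_1,\ldots,\nu_{n-1}\in[-1,1]$ and a periodic orthonormal frame $X_1,Y_1,\ldots,X_{n-1},Y_{n-1}$ of $N$ such that, for each $j$,
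$$X_j'=\nu_jY_j,\qquad Y_j'=-\nu_jX_j,\qquad\int_0^\pi\inner{b}{Y_j}\,dt=0.$$
\end{lem}
\begin{proof}
Parallel transport once around $\gamma$ is a unitary map of $N_{\gamma'(0)}$.
By diagonalizing it we find parallel sections $E_1,\ldots,E_{n-1}$ of $N$, defined on $\R$, such that the fields $E_j,JE_j$ are orthonormal and
$$E_j(t+\pi)=e^{-\pi\nu_jJ}E_j(t),\qquad\nu_j\in[-1,1].$$
For any $\theta_j\in\R$, the fields $X_j(t):=e^{(\nu_jt+\theta_j)J}E_j(t)$ and $Y_j:=JX_j$ are periodic and satisfy the two differential equations.
Replacing $\theta_j$ by $\theta_j+\pi$ changes the sign of $\int_0^\pi\inner{b}{Y_j}\,dt$, so this integral vanishes for some $\theta_j$.
\end{proof}

Fix $j$ and drop it from the notation. Our test fields are
\begin{equation}\label{eq test fields}
\begin{aligned}
Z_1&:=\tfrac1{\sqrt2}\,X,&\qquad Z_3&:=\tfrac1{\sqrt2}\big(\cos(2t)\,X-\nu\sin(2t)\,Y\big),\\
Z_2&:=\sqrt{1-\tfrac{\nu^2}{2}}\;Y,&Z_4&:=\tfrac1{\sqrt2}\big(\sin(2t)\,X+\nu\cos(2t)\,Y\big).
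\end{aligned}
\end{equation}
Although they depend on the holonomy angle $\nu$, the sum of their index forms does not.

\begin{lem}\label{lem sum}
The fields \eqref{eq test fields} satisfy
$$\sum_{a=1}^4I(Z_a)=2\pi-\int_0^\pi\big(\inner{RX}{X}+\inner{RY}{Y}\big)\,dt.$$
\end{lem}
\begin{proof}
The mixed terms coming from $Z_3$ and $Z_4$ cancel, so
$$\sum_{a=1}^4Z_a\otimes Z_a=\Big(\frac12+\frac12\Big)X\otimes X+\Big(1-\frac{\nu^2}2+\frac{\nu^2}2\Big)Y\otimes Y.$$
This gives the curvature terms.
For the derivatives, Lemma \ref{lem frame} yields $|Z_1'|^2=\nu^2/2$, $|Z_2'|^2=\nu^2(1-\nu^2/2)$, and
\begin{align*}
\sqrt2\,Z_3'&=-(2-\nu^2)\sin(2t)\,X-\nu\cos(2t)\,Y,\\
\sqrt2\,Z_4'&=(2-\nu^2)\cos(2t)\,X-\nu\sin(2t)\,Y.
\end{align*}
Consequently,
$$\sum_{a=1}^4|Z_a'|^2=\frac{\nu^2}2+\nu^2-\frac{\nu^4}2+\frac{(2-\nu^2)^2+\nu^2}{2}=2,$$
and integrating over $[0,\pi]$ finishes the proof.
\end{proof}

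\begin{proof}[Proof of Theorem \ref{Thm B}]
Keep $j$ fixed, and put $p:=\inner{b}{X}$ and $q:=\inner{b}{Y}$.
By Lemma \ref{lem frame}, $q$ has mean zero.
The sum $\sum_aB(\inner{b}{Z_a})$ is the left-hand side of \eqref{eq Fourier} in Lemma \ref{lem Fourier} of the Appendix, so it is nonnegative.
Together with Lemmas \ref{lem sum} and \ref{lem Schur}, this gives
\begin{equation}\label{eq chain}
2\pi-\int_0^\pi\big(\inner{RX}{X}+\inner{RY}{Y}\big)\,dt=\sum_{a=1}^4I(Z_a)\geq\sum_{a=1}^4B(\inner{b}{Z_a})\geq0.
\end{equation}
Adding these inequalities for $j=1,\ldots,n-1$ we obtain
$$\int_0^\pi\Ric^\perp(\gamma')\,dt\leq2(n-1)\pi,$$
which is \eqref{eq main} for $\ell=\pi$.

If equality holds, then it holds throughout \eqref{eq chain} for every $j$, and hence in Lemma \ref{lem Schur} for every test field.
The fields $Z_1$ and $Z_2$ are nonzero constant multiples of $X_j$ and $Y_j$.
So $\inner{b}{X_j}=\inner{b}{Y_j}=0$ on $\{H>2\}$ for all $j$, that is, $b=0$ on this set.
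\end{proof}

\begin{exa}\label{exa sharp}
Fix $\alpha\in(0,\pi/2)$.
Let $M$ be the product of $\CP^{n-1}$, with constant holomorphic sectional curvature $4/\cos^2\alpha$, and a flat $2$-torus that has a closed geodesic $\gamma_2$ of length $\pi\sin\alpha$.
Let $\gamma_1$ be a prime geodesic of the first factor. It has length $\pi\cos\alpha$.
With both curves parametrized by arc length,
$$\gamma(t):=\big(\gamma_1(t\cos\alpha),\gamma_2(t\sin\alpha)\big)$$
is a unit speed closed geodesic of length $\pi$.
Its index form is the direct sum of those of its two components, so its index is one.
Moreover,
$$H(\gamma')=4\cos^2\alpha,\qquad\Ric^\perp(\gamma')=2n-4\cos^2\alpha.$$
Therefore \eqref{eq main} holds for $\gamma$ if and only if $H(\gamma')\geq2$.
\end{exa}

\section{K\"ahler Zoll metrics on the complex projective space}\label{section Zoll}

We now average Theorem \ref{Thm B} over all geodesics to obtain Theorem \ref{Thm A}.

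\begin{proof}[Proof of Theorem \ref{Thm A}]
Write $M=\CP^n$, and scale $g$ so that its prime geodesics have length $\pi$. This preserves the hypothesis $H\geq\frac12\overline H$.
By Lemmas \ref{lem Zoll} and \ref{lem means} we have $\overline H=4$, so $H\geq2$ on $SM$.

For $v\in SM$, let $\gamma_v:\R/\pi\Z\to M$ be the geodesic with $\gamma_v'(0)=v$, and define
$$\delta(v):=2(n-1)-\frac1\pi\int_0^\pi\Ric^\perp(\gamma_v'(t))\,dt.$$
Each $\gamma_v$ has index one by Lemma \ref{lem Zoll}, so Theorem \ref{Thm B} gives $\delta\geq0$.
The geodesic flow preserves the Liouville measure $\mu$. Hence, by Lemma \ref{lem means},
$$\int_{SM}\delta\,d\mu=\int_{SM}\big(2(n-1)-\Ric^\perp\big)\,d\mu=0.$$
Since $\delta$ is continuous, it vanishes identically.
The equality case of Theorem \ref{Thm B} now shows that $b(v)=0$ whenever $H(v)>2$.

Fix $x\in M$ and consider the function $(H-2)^2$ on $S_xM$.
Its differential is $2(H-2)\,dH$. This vanishes where $H=2$, and by Lemma \ref{lem dH} it also vanishes where $H>2$.
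As $S_xM$ is connected and $H\geq2$, the function $H$ is constant on $S_xM$.

For $n\geq2$, a connected K\"ahler manifold whose holomorphic sectional curvature depends only on the point has constant holomorphic sectional curvature; this is the K\"ahler version of Schur's theorem.
Thus $H\equiv\overline H=4$.
Finally, a complete simply connected K\"ahler manifold with $H\equiv4$ is holomorphically isometric to $(\CP^n,\overline g)$.
Both results can be found in Section IX.7 of \cite{KN}.
\end{proof}

\section{Appendix}\label{section appendix}

Two proofs were postponed: that of Lemma \ref{lem Zoll}, and that of the inequality for the form $B$ used in \eqref{eq chain}.

\subsection{Index and volume of a Zoll metric}\label{subsection volume}

The assertion about the index belongs to the Bott--Samelson theory; see Chapter 7 of \cite{Bes}.
A. Weinstein \cite{Wei} expressed the volume of a Zoll manifold as a characteristic number of its space of geodesics. Its computation for $\CP^n$, known as the weak Blaschke conjecture, is due to A. Reznikov \cite{Rez} and C. T. Yang \cite{Yan}.
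We include an argument because the hypotheses in the literature vary.
It uses the standard Morse--Bott theory of the free loop space, for which we refer to \cite{Kli}.

\begin{proof}[Proof of Lemma \ref{lem Zoll}]
Write $M=\CP^n$.
Let $\Lambda$ be the manifold of $H^1$ loops $c:\R/\pi\Z\to M$, let $E(c)=\int_0^\pi|c'|^2dt$, and let $\Lambda^\kappa=\{E\leq\kappa\}$.
The group $O(2)$ acts on $\Lambda$ by translating and reversing the parameter.

\medskip
\textbf{Claim 1.} The prime geodesics have index one.

The critical set of $E$ consists of the constant loops, identified with $M$, and of the manifolds $\mathcal K_m\cong SM$ of $m$-fold geodesics, $m\geq1$, on which $E=m^2\pi$.
The periodic Jacobi fields along an element of $\mathcal K_m$ form a space of dimension $4n-1=\dim SM$.
So $\mathcal K_m$ is nondegenerate, and the index is constant on it.
An $m$-fold geodesic has $m-1$ interior conjugate points of multiplicity $2n-1$. Hence its index is at least $3$ when $m\geq2$.

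Up to homotopy, $\Lambda$ is therefore obtained from $\Lambda^{2\pi}$ by attaching cells of dimension at least $3$.
It follows that $\Lambda^{2\pi}$ is connected and that
\begin{equation}\label{eq pi1}
\pi_1(\Lambda^{2\pi})\cong\pi_1(\Lambda)\cong\pi_2(M)\cong\Z.
\end{equation}
On the other hand, $\Lambda^{2\pi}$ has the homotopy type of $M$ with the negative disc bundle of $\mathcal K_1$ attached along its boundary.
This space is disconnected if the index is $0$, and simply connected if the index is at least $2$.
The claim follows.

\medskip
The geodesic flow $\phi_t$ is a free circle action on $SM$.
Let $\rho:SM\to\G$ be the quotient map. The base $\G$ is a closed manifold of dimension $4n-2$.
Let $\varepsilon\in H^2(\G;\Z)$ be the Euler class of $\rho$, and let $\theta$ be the contact form of $SM$.
Then $d\theta=\rho^*\Omega$ for a symplectic form $\Omega$ whose real cohomology class is $\pm\pi\varepsilon$.
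Integrating $\theta\wedge d\theta^{2n-1}$ over $SM$ gives Weinstein's formula
\begin{equation}\label{eq Weinstein}
(2n-1)!\,\vol(\Sph^{2n-1})\vol(M)=\pi^{2n}\Big|\int_\G\varepsilon^{2n-1}\Big|.
\end{equation}
The map $v\mapsto-v$ changes the sign of $\theta$.
It induces an involution $\iota$ of $\G$ with $\iota^*\Omega=-\Omega$, and $\iota$ reverses the orientation because $2n-1$ is odd.
Let $z$ be a generator of $H^2(M;\Z)$, and denote its pullback to $SM$ by the same letter.

\medskip
\textbf{Claim 2.} There are classes $s_+,s_-\in H^2(\G;\Z)$, exchanged by $\iota^*$, such that
$$s_+^{n+1}=s_-^{n+1}=0,\qquad\rho^*s_+=z,\qquad s_+-s_-=\pm\varepsilon.$$

By Claim 1, the operator $V\mapsto-V''-R_{\gamma_v'}V$ on periodic fields along $\gamma_v$ has a single negative eigenvalue, which is simple.
As $SM$ is simply connected, we can choose a corresponding eigenfield $\xi_v$ of unit $L^2$ norm that depends continuously on $v$.
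By continuity,
$$\xi_{\phi_\tau v}(t)=\xi_v(t+\tau),\qquad\xi_{-v}(t)=\sigma\,\xi_v(-t),$$
where the sign $\sigma$ does not depend on $v$.

For small $\eta>0$, all the loops $\exp_{\gamma_v}(\pm\eta\xi_v)$ lie in $\Lambda^\kappa$ for some $\kappa<\pi$.
The gradient flow of $E$ gives an $O(2)$-equivariant deformation retraction of $\Lambda^\kappa$ onto $M$.
Prolong the path $\tau\mapsto\exp_{\gamma_v}(\tau\xi_v)$, $|\tau|\leq\eta$, at both ends by means of this deformation.
We obtain a continuous map
$$F:SM\times[-1,1]\to\Lambda^{2\pi},$$
equivariant for the circle actions, such that $F(v,0)=\gamma_v$ and the loops $F(v,\pm1)$ are constant.
By equivariance, $F(v,\pm1)=m_\pm(\rho(v))$ for two maps $m_\pm:\G\to M$.
Set $s_\pm:=m_\pm^*z$. Clearly $s_\pm^{n+1}=0$.

Consider the map $f(v,\tau):=F(v,\tau)(0)\in M$.
It provides a homotopy from the projection $SM\to M$ to $m_+\circ\rho$, so $\rho^*s_+=z$.
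Moreover, $f$ descends to the space $Q$ obtained from $SM\times[-1,1]$ by collapsing each orbit in $SM\times\{\pm1\}$.
This space is the $2$-sphere bundle over $\G$ associated with $\rho$, and $f$ restricts to $m_\pm$ on its two polar sections.

The restriction of $f$ to the fiber over $\rho(v)$ is the sphere swept out by the path $F(v,\cdot)$.
This path crosses the handle $SM\times[-1,1]$ of Claim 1 exactly once.
Closed up inside the simply connected space $M$, it generates the group \eqref{eq pi1}.
Hence $f^*z$ has degree $\pm1$ on the fibers of $Q$.
It follows that $f^*z$ is, up to sign, the Thom class plus a class pulled back from $\G$.
The Thom class restricts to $\varepsilon$ on one polar section and to $0$ on the other, so $s_+-s_-=\pm\varepsilon$.

Finally, composition with $\iota$ fixes both maps $m_\pm$ if $\sigma=1$ and exchanges them if $\sigma=-1$.
The first option would give $\iota^*\varepsilon=\varepsilon$, which contradicts $\iota^*\Omega=-\Omega$.
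This proves the claim.

\medskip
\textbf{Claim 3.} $\big|\int_\G\varepsilon^{2n-1}\big|=2\binom{2n-1}{n}$.

Since $M$ has no cohomology in odd degrees, the Gysin sequence of $SM\to M$ shows that $H^{2k}(SM;\Z)$ is generated by $z^k=\rho^*s_+^k$.
By induction on $k$, the exact sequence
$$H^{2k-2}(\G;\Z)\xrightarrow{\ \cup\varepsilon\ }H^{2k}(\G;\Z)\xrightarrow{\ \rho^*\ }H^{2k}(SM;\Z)$$
then shows that every class of even degree on $\G$ is an integer polynomial in $s_+$ and $\varepsilon$, and hence in $s_+$ and $s_-$.

In the top degree, the only monomials that can be nonzero are $s_+^ns_-^{n-1}$ and $s_+^{n-1}s_-^n$.
They are exchanged by $\iota^*$, so their integrals are opposite.
As they generate $H^{4n-2}(\G;\Z)\cong\Z$, these integrals are $1$ and $-1$ in some order.
Expanding $(s_+-s_-)^{2n-1}$ gives the claim.

\medskip
Since $\vol(\Sph^{2n-1})=2\pi^n/(n-1)!$, Claim 3 and \eqref{eq Weinstein} give $\vol(M)=\pi^n/n!$.
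\end{proof}

\subsection{An inequality for periodic functions}

Recall the quadratic form $B$ defined in \eqref{eq def B}.

\begin{lem}\label{lem Fourier}
Let $p,q$ be smooth real $\pi$-periodic functions with $\int_0^\pi q\,dt=0$, and let $\nu\in[-1,1]$. Then
\begin{equation}\label{eq Fourier}
\begin{split}
\tfrac12B(p)+\big(1-\tfrac{\nu^2}2\big)B(q)&+\tfrac12B\big(p\cos2t-\nu q\sin2t\big)\\
&+\tfrac12B\big(p\sin2t+\nu q\cos2t\big)\geq0.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
Write $u=\sum_{k\in\Z}u_ke^{2ikt}$ for the Fourier expansion of a $\pi$-periodic function. Then
$$B(u)=\pi\sum_{k\in\Z}c_k|u_k|^2,\qquad c_k:=\frac1{4k^2-2}.$$
Here $c_0=-\frac12$, $c_{\pm1}=\frac12$, and $c_k>0$ for all $k\neq0$.
We use the same formula to define $B$ on complex functions.
Since $c_{-k}=c_k$, we have $B(u+iw)=B(u)+B(w)$ for real $u$ and $w$.

The arguments of the last two terms in \eqref{eq Fourier} are the real and imaginary parts of $e^{2it}(p+i\nu q)$.
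So the left-hand side of \eqref{eq Fourier} is $\pi(S_1+S_2)$, where
$$S_1:=\sum_{k\in\Z}c_k\Big(\frac12|p_k|^2+\Big(1-\frac{\nu^2}2\Big)|q_k|^2\Big),\qquad S_2:=\frac12\sum_{k\in\Z}c_{k+1}|p_k+i\nu q_k|^2.$$
Keep only the terms $k=0,\pm1$ of $S_1$ and the terms $k=0,-1$ of $S_2$. The others are nonnegative.
Using $q_0=0$, $|p_{-1}|=|p_1|$, and $|q_{-1}|=|q_1|$, we find
\begin{align*}
S_1&\geq-\frac14p_0^2+\frac12|p_1|^2+\Big(1-\frac{\nu^2}2\Big)|q_1|^2,\\
S_2&\geq\frac14p_0^2-\frac14|p_{-1}+i\nu q_{-1}|^2\geq\frac14p_0^2-\frac12|p_1|^2-\frac{\nu^2}2|q_1|^2.
\end{align*}
Therefore $S_1+S_2\geq(1-\nu^2)|q_1|^2\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} M. Berger: \textit{Sur les vari\'et\'es d'Einstein compactes}, Comptes Rendus de la IIIe R\'eunion du Groupement des Math\'ematiciens d'Expression Latine (Namur, 1965), 35--55.

\bibitem{Bes} A. L. Besse: \textit{Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik und ihrer Grenzgebiete \textbf{93}, Springer, 1978.

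\bibitem{Gre} L. W. Green: \textit{Auf Wiedersehensfl\"achen}, Ann. of Math. \textbf{78} (1963), 289--299.

\bibitem{Gui} V. Guillemin: \textit{The Radon transform on Zoll surfaces}, Advances in Math. \textbf{22} (1976), 85--119.

\bibitem{HK} F. Hirzebruch and K. Kodaira: \textit{On the complex projective spaces}, J. Math. Pures Appl. \textbf{36} (1957), 201--216.

\bibitem{Kiy1} K. Kiyohara: \textit{On the infinitesimal Blaschke conjecture}, Hokkaido Math. J. \textbf{10} (1981), 124--142.

\bibitem{Kiy2} K. Kiyohara: \textit{Riemannian metrics with periodic geodesic flows on projective spaces}, Japan. J. Math. \textbf{13} (1987), 209--234.

\bibitem{Kli} W. Klingenberg: \textit{Lectures on closed geodesics}, Grundlehren der mathematischen Wissenschaften \textbf{230}, Springer, 1978.

\bibitem{KN} S. Kobayashi and K. Nomizu: \textit{Foundations of differential geometry, Vol. II}, Interscience, 1969.

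\bibitem{LS} C. Li and K. Song: \textit{Zoll manifolds of type $\CP^n$ with entire Grauert tubes}, preprint.

\bibitem{NZ} L. Ni and F. Zheng: \textit{Comparison and vanishing theorems for K\"ahler manifolds}, Calc. Var. Partial Differential Equations \textbf{57} (2018), 151.

\bibitem{OAI} OpenAI: \textit{The metric Blaschke theorem}, preprint (2026), github.com/openai/math.

\bibitem{Rez} A. G. Reznikov: \textit{The weak Blaschke conjecture for $\CP^n$}, Proc. Amer. Math. Soc. \textbf{117} (1993).

\bibitem{SSW} K. Shankar, R. Spatzier, and B. Wilking: \textit{Spherical rank rigidity and Blaschke manifolds}, Duke Math. J. \textbf{128} (2005), 65--81.

\bibitem{TsuC} C. Tsukamoto: \textit{Infinitesimal Blaschke conjectures on projective spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 339--356.

\bibitem{TsuY} Y. Tsukamoto: \textit{On K\"ahlerian manifolds with positive holomorphic sectional curvature}, Proc. Japan Acad. \textbf{33} (1957), 333--335.

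\bibitem{Wei} A. Weinstein: \textit{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. \textbf{9} (1974), 513--517.

\bibitem{XY} Z. Xiong and X. Yang: \textit{Conjugate radius, volume comparison and rigidity}, preprint arXiv:2408.02080.

\bibitem{Yan} C. T. Yang: \textit{Any Blaschke manifold of the homotopy type of $\CP^n$ has the right volume}, Pacific J. Math. \textbf{151} (1991), 379--394.

\bibitem{Yau} S.-T. Yau: \textit{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\bibitem{Zoll} O. Zoll: \textit{\"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien}, Math. Ann. \textbf{57} (1903), 108--133.

\end{thebibliography}

\end{document}
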